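\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dist}{{\rm Dist}}
\newcommand{\Forb}{{\rm Forb}}
\newcommand{\ed}{{\rm ed}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\chib}{\chi_B}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{On the editing distance for almost every forbidden graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d^*(H)$ be the limiting proportion of vertex pairs that must be edited, in the worst case, to remove all induced copies of $H$ from a large graph. Axenovich, K\'ezdy and Martin determined $d^*(H)$ up to a factor of $2$. We remove this factor for almost every graph $H$ with $h$ vertices and any prescribed number of edges: $d^*(H)=(1+o(1))/(\chi(H)+\chi(\overline H))$ as $h\to\infty$. We prove Martin's conjecture on the edit distance function of the random graph $G(h,q)$ for every $q\in(0,1)$, find the second-order term, and determine exactly for which sequences $q=q(h)$ the conjectured formula holds. We also strengthen the general lower bound and obtain exact values for a family of graphs.
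\end{abstract}

\section{Introduction}
\label{intro}

By the Erd\H{o}s--Stone theorem, the proportion of edges that must be deleted from a complete graph to destroy all copies of a fixed graph $H$ depends only on the chromatic number of $H$. For induced copies, where edges may be both added and deleted, no comparable formula is known. In this paper we show that there is one for almost every $H$, whatever its edge density.

Let $\Forb(H)$ be the class of graphs with no induced copy of $H$. The {\bf editing distance} $\Dist(G,\Forb(H))$ is the least number of edge additions and deletions that turn $G$ into a member of this class, and $\Dist(n,\Forb(H))$ is its maximum over all $n$-vertex graphs $G$. Put
$$ d^*(H)=\lim_{n\to\infty}\Dist(n,\Forb(H))\Big/\binom n2 . $$
Restricting the maximum to graphs with $\lfloor p\binom n2\rfloor$ edges gives the {\bf edit distance function} $\ed_H(p)$. These limits exist \cite{AS1,BM}. Throughout, $H$ has $h\ge2$ vertices, $\chi=\chi(H)$, $\ochi=\chi(\overline H)$, and logarithms are natural.

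The {\bf binary chromatic number} $\chib(H)$ is the least $j$ such that, for each $w\in\{0,\dots,j\}$, the set $V(H)$ can be split into $w$ cocliques and $j-w$ cliques. Empty parts are allowed.

\begin{theorem}[Axenovich, K\'ezdy, Martin \cite{AKM}]\label{tAKM}
Let $\chib(H)=k+1$, and let $c\in\{0,\dots,k\}$ be such that $V(H)$ cannot be split into $c$ cliques and $k-c$ cocliques. Then
$$ \frac1{2k}\le d^*(H)\le\frac{1}{k+2\sqrt{c(k-c)}}\le\frac1k . $$
If $H$ is self-complementary, then $d^*(H)=1/(2k)$.
\end{theorem}

Later work of Alon and Stav \cite{AS1}, Balogh and Martin \cite{BM}, and Marchant and Thomason \cite{MT} expresses $\ed_H$ as a minimum over an infinite family of quadratic programs. This minimum has been evaluated for a number of special graphs; see the survey \cite{Msur}.

For a typical graph, let $H$ be the binomial random graph $G(h,q)$ and write
$$ a=-\log(1-q),\qquad b=-\log q,\qquad \mu(p)=\min\left\{\frac pa,\frac{1-p}{b}\right\}. $$
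Martin \cite{Msur} conjectured that for each fixed $q\in(0,1)$, asymptotically almost surely (a.a.s.),
\begin{equation}\label{conj}
 \ed_H(p)=(1+o(1))\frac{2\log h}{h}\,\mu(p)\qquad\text{for all }p\in[0,1].
\end{equation}
The case $q=1/2$ is due to Alon and Stav (see \cite[Proposition 3]{MR}). The strongest previous result is that of Martin and Riasanovsky \cite{MR}, who proved (\ref{conj}) for $\frac{3-\sqrt5}{2}\le q\le\frac{\sqrt5-1}{2}$, that is, for $q$ between about $0.382$ and $0.618$. For smaller $q$ they obtained it when $p\ge1/3$, and for larger $q$ when $p\le2/3$. These two ranges of $p$ miss the maximum of $\mu$, so they do not determine $d^*(H)$.

Our first result closes the gap in Theorem~\ref{tAKM} for almost every graph, with no restriction on the number of edges.

\begin{theorem}\label{tALL}
Let $h$ be large, let $0\le m\le\binom h2$ be any integer, and put $\varepsilon=\log\log h/\log h$. All but a fraction $h^{-8}$ of the labeled graphs $H$ with $h$ vertices and $m$ edges satisfy
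$$ d^*(H)=\frac{1+O(\varepsilon)}{\chi(H)+\chi(\overline H)} $$
and, for $1/\log h\le p\le1-1/\log h$,
$$ \ed_H(p)=(1+O(\varepsilon))\min\left\{\frac p{\chi(H)},\frac{1-p}{\chi(\overline H)}\right\}. $$
The implied constants are absolute.
\end{theorem}

The main part of the proof is the following sharper form of Martin's conjecture.

\begin{theorem}\label{tRAND}
Let $h$ be large and $h^{-1/100}\le q\le1-h^{-1/100}$. Put $L=2\log h-2\log\log h$ and $\beta=\max\{a,b\}$. With probability at least $1-h^{-10}$, the graph $H=G(h,q)$ satisfies, for all $p\in[0,1]$,
\begin{equation}\label{chain}
 \frac{L-42\beta}{h}\,\mu(p)\le\ed_H(p)\le
 \min\left\{\frac p{\chi-1},\frac{1-p}{\ochi-1}\right\}\le\frac{L+42\beta}{h}\,\mu(p).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Martin's conjecture is true. Moreover, for every fixed $q\in(0,1)$, a.a.s.
$$ d^*(G(h,q))=\frac{2\log h-2\log\log h+O_q(1)}{h\log\frac1{q(1-q)}} . $$
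For a sequence $q=q(h)\in(0,1)$, formula (\ref{conj}) holds a.a.s., uniformly in $p$, if and only if $q(1-q)=h^{-o(1)}$.
\end{corollary}

Very sparse and very dense graphs are handled by a deterministic bound.

\begin{definition}
Let $\chib(H)=k+1$. The {\bf clique degeneracy} $r(H)$ is the least integer $r\ge\chi-1$ with the following property. For each $w\in\{0,\dots,\chi-1\}$, the set $V(H)$ can be split into $w$ cocliques and a sequence of $k+1-w$ cliques, each of which sends edges to at most $r-w$ of the cliques preceding it.
\end{definition}

\begin{theorem}\label{tLB}
Let $H$ be any graph with $\chib(H)=k+1$, and let $\rho=\min\{r(H),r(\overline H),k/2\}$. Then
$$ d^*(H)\ge\frac1{k+2\sqrt{\rho(k-\rho)}} . $$
Moreover, $r(H)\le2\sqrt{2|E(H)|}$. In particular, $d^*(H)=(1-o(1))/k$ whenever $H$ or $\overline H$ has $o(k^2)$ edges.
\end{theorem}

This lower bound is always at least the one in Theorem~\ref{tAKM}, and it is strictly larger when $\rho<k/2$. It has the same form as the upper bound there and can coincide with it.

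Section~\ref{defs} collects the tools, and the main results are proved in Section~\ref{proofs}. Section~\ref{exact} gives exact values and shows that Theorem~\ref{tALL} does not extend to all graphs. A moment calculation is left to the Appendix.

\section{Definitions and preliminary results}
\label{defs}

\begin{definition}
A {\bf colored regularity graph} (CRG) is a complete graph $K$ whose vertices are white or black and whose edges are white, black or gray. Under a map $\phi$ from a set to $V(K)$, a pair $uv$ {\bf inherits} the color of the edge $\phi(u)\phi(v)$, or of the vertex $\phi(u)$ if $\phi(u)=\phi(v)$. We write $H\mapsto K$ if there is a map $V(H)\to V(K)$ under which no edge of $H$ inherits white and no nonedge inherits black.
\end{definition}

Let $M=M_K(p)$ be the symmetric matrix indexed by $V(K)$ whose entries are $p$, $1-p$ and $0$ for white, black and gray, respectively. The diagonal records the colors of the vertices. Let $g_K(p)$ be the minimum of $x^TMx$ over probability vectors $x$.

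\begin{theorem}[Balogh, Martin \cite{BM}]\label{tBM}
We have $\ed_H(p)=\inf\{g_K(p):H\not\mapsto K\}$. The function $\ed_H$ is continuous and concave on $[0,1]$, and its maximum is $d^*(H)$.
\end{theorem}

Clearly $\ed_{\overline H}(p)=\ed_H(1-p)$. The CRGs with all edges gray and either $\chi-1$ white or $\ochi-1$ black vertices give
\begin{equation}\label{trivial}
 (\chi-1)\,\ed_H(p)\le p,\qquad(\ochi-1)\,\ed_H(p)\le1-p,\qquad d^*(H)\le\frac1{\chi+\ochi-2}.
\end{equation}
We also use the simple bounds $\max\{\chi,\ochi\}\le\chib(H)\le\chi+\ochi-1$ from \cite{AKM}.

A CRG is a {\bf $p$-core} if every proper sub-CRG, obtained by deleting vertices, has a strictly larger value of $g$ at $p$. The infimum in Theorem~\ref{tBM} may be restricted to $p$-cores.

\begin{theorem}[Marchant, Thomason \cite{MT}; see also \cite{Msym}]\label{tMT}
Let $0<p\le1/2$, and let $K$ be a $p$-core with optimal vector $x$. Then every entry of $Mx$ equals $g_K(p)$. Furthermore, $K$ has no black edges, and every edge at a white vertex is gray.
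\end{theorem}

Let $N[v]$ consist of $v$ and the vertices joined to it by edges that are not gray. Write $x(S)=\sum_{v\in S}x(v)$. In the setting of Theorem~\ref{tMT}, the equation in row $v$ gives, as in \cite{Msym},
\begin{equation}\label{local}
 x(N[v])\le\frac{g_K(p)}p\quad\text{for every }v,\qquad
 x(v)\le\frac{g_K(p)}{1-p}\quad\text{for black }v.
\end{equation}

We need the convex distance inequality in the following form.

\begin{theorem}[Talagrand \cite{T1}]\label{tTal}
Let $\cA$ and $\cB$ be events in a finite product probability space, and let $u>0$. Suppose that for each $\omega\in\cB$ there is a vector $\alpha\ge0$ with $\sum_i\alpha_i^2\le1$ such that $\sum_{i:\,\omega_i\ne\omega_i'}\alpha_i\ge u$ for all $\omega'\in\cA$. Then $\Pr(\cA)\Pr(\cB)\le e^{-u^2/4}$.
\end{theorem}

In the rest of this section, in Sections~\ref{sUNIV} and~\ref{sRAND}, and in the Appendix, $h$ exceeds a sufficiently large absolute constant and $h^{-1/100}\le q\le1/2$. We set
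$$ \ell=\log h,\qquad\Lambda=2\ell-2\log\ell-40b,\qquad\Delta=2\ell/q,\qquad\nu=\lfloor h^{9/10}\rfloor . $$
Then $q\le a\le b\le\ell/100$, $\ell\le\Lambda\le2\ell$ and $\Delta\le h^{1/90}$.

\begin{definition}
A {\bf pattern} is a graph $F$ on $[h]=\{1,\dots,h\}$ whose edges are colored white or black. White edges have weight $a$, black edges have weight $b$, and $\wt(S)$ is the total weight of a subgraph $S$. The pattern is {\bf light} if the edges at each vertex have total weight at most $\Lambda$. A graph $H$ on $[h]$ {\bf violates} a white edge of $F$ if it contains that pair, and a black edge if it does not.
\end{definition}

A light pattern has maximum degree at most $\Lambda/a\le\Delta$. For a permutation $\pi$ of $[h]$, let $\pi F$ be the image of $F$ under $\pi$. The next theorem is the source of our lower bound for random graphs. It treats all patterns at once, which is needed because the optimal CRG depends on $H$.

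\begin{theorem}\label{tUNIV}
With probability at least $1-e^{-h}$, the graph $H=G(h,q)$ has the following property. For every light pattern $F$ there is a permutation $\pi$ such that $H$ violates at most $\nu$ edges of $\pi F$.
\end{theorem}

Given $F$ and $\pi$, let $J_\pi$ be the spanning subgraph of $F$ formed by the edges $f$ for which $\pi(f)$ is also an edge of $F$, of either color. Let $R(J_\pi)$ be $h$ minus the number of components of $J_\pi$. The following estimate is proved in the Appendix.

\begin{lemma}\label{lMOM}
If $F$ is a light pattern and $\pi$ is a uniformly random permutation, then
$$ \E\exp\bigl(\wt(J_\pi)+R(J_\pi)\bigr)\le\exp(h^{1/3}). $$
\end{lemma}

\section{The proofs}
\label{proofs}

We begin with Theorem~\ref{tUNIV}. Finding spanning subgraphs by the second moment method follows Riordan \cite{R}, and amplifying a weak second moment bound by concentration follows Frieze \cite{F}. The use of a small overlap to control the convex distance is modeled on Talagrand's treatment of spin glasses at high temperature \cite{T2}.

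\subsection{Proof of Theorem~\ref{tUNIV}}
\label{sUNIV}

Fix a light pattern $F$ and put $\kappa=h^{1/3}$. Let $I_\pi$ be the indicator that $H$ violates no edge of $\pi F$. By the choice of weights, $\E I_\pi=e^{-\wt(F)}$. The pairs common to $\pi F$ and $\sigma F$ are the images under $\pi$ of the edges of $J_{\sigma^{-1}\pi}$. Hence
$$ \E I_\pi I_\sigma\le\exp\bigl(-2\wt(F)+\wt(J_{\sigma^{-1}\pi})\bigr). $$
Indeed, equality holds if the colors agree on all common pairs, and otherwise the left side is zero. Define
$$ X=\frac{e^{\wt(F)}}{h!}\sum_\pi I_\pi,\qquad
 Y=\frac{e^{2\wt(F)}}{(h!)^2}\sum_{\pi,\sigma}I_\pi I_\sigma\, e^{R(J_{\sigma^{-1}\pi})}. $$
Then $\E X=1$, and $\E X^2\le\E Y\le e^\kappa$ by Lemma~\ref{lMOM}. The Paley--Zygmund inequality gives $\Pr(X\ge1/2)\ge e^{-\kappa}/4$, and Markov's inequality gives $\Pr(Y>8e^{2\kappa})\le e^{-\kappa}/8$. So the event
$$ \cB=\{X\ge1/2\text{ and }Y\le8e^{2\kappa}\} $$
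has probability at least $e^{-\kappa}/8$.

Fix $H\in\cB$. Choose $\pi$ and $\sigma$ independently and uniformly among the permutations whose indicator is $1$, and put $J=J_{\sigma^{-1}\pi}$. With respect to this choice,
$$ \E e^{R(J)}=Y/X^2\le32e^{2\kappa}, $$
so $\E R(J)\le3\kappa$ by Jensen's inequality. A component of $J$ with $j\ge2$ vertices has at most $\Delta j/2\le\Delta(j-1)$ edges, so $|E(J)|\le\Delta R(J)$. For each pair $f$ of vertices, let $\alpha_f$ be the probability that $f$ is an edge of $\pi F$. Then
$$ \sum_f\alpha_f^2=\E|E(J)|\le3\kappa\Delta . $$

Let $\cA$ be the set of graphs that violate more than $\nu$ edges of every permuted copy of $F$, and let $H'\in\cA$. For each possible value of our random $\pi$, the graphs $H$ and $H'$ differ on more than $\nu$ edges of $\pi F$. Averaging over $\pi$ gives
$$ \sum_{f\in E(H)\triangle E(H')}\alpha_f>\nu . $$
Thus Theorem~\ref{tTal} applies with $u=\nu/\sqrt{3\kappa\Delta}$. Since $\frac95-\frac13-\frac1{90}>1.4$, we get
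$$ \Pr(\cA)\le8\exp\left(\kappa-\frac{\nu^2}{12\kappa\Delta}\right)\le\exp(-h^{1.4}). $$
A light pattern is described by listing at most $\Delta$ colored edges at each vertex. So there are at most $(2h)^{h\Delta}\le\exp(h^{1.1})$ light patterns, and a union bound finishes the proof. \qed

\subsection{Proof of Theorem~\ref{tRAND}}
\label{sRAND}

By complementation we may assume $q\le1/2$. Put $\hat p=a/(a+b)\le1/2$, the point at which $\mu$ is largest.

\begin{lemma}\label{lEMB}
If $H$ has the property in Theorem~\ref{tUNIV}, then $\displaystyle\ed_H(\hat p)\ge\frac{\Lambda-1}{(a+b)h}$.
\end{lemma}

\begin{proof}
Let $K$ be a $\hat p$-core with matrix $M$, optimal vector $x$, and $g=g_K(\hat p)<\frac{\Lambda-1}{(a+b)h}$. It suffices to show that $H\mapsto K$.

First we reserve some vertices of $K$. By (\ref{local}), $x(N[v])\le\Lambda/(ah)\le\Delta/h$ for all $v$. Since $\nu\Delta/h\le1/\Lambda<1$, we can choose $v_1,\dots,v_\nu$ successively so that $v_i\notin\bigcup_{j<i}N[v_j]$. The set $U=V(K)\setminus\bigcup_iN[v_i]$ satisfies $x(U)\ge1-1/\Lambda$. All edges among the $v_i$, and all edges from the $v_i$ to $U$, are gray.

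Next we obtain a light pattern from $U$ by a switching argument in the manner of Lov\'asz \cite{L}. Choose $\phi:[h]\to U$ to minimize $\sum_{i<j}M_{\phi(i)\phi(j)}$. Changing a single value of $\phi$ cannot decrease the sum, so for all $i\in[h]$ and $u\in U$,
$$ \sum_{j\ne i}M_{\phi(i)\phi(j)}\le\sum_{j\ne i}M_{u\phi(j)} . $$
Average this over $u\in U$ with weights $x(u)/x(U)$. The entries of $M$ are nonnegative and those of $Mx$ equal $g$, so
\begin{equation}\label{degree}
 \sum_{j\ne i}M_{\phi(i)\phi(j)}\le\frac{gh}{x(U)}\le\frac{\Lambda}{a+b}.
\end{equation}
Let $F$ consist of the pairs that inherit white or black under $\phi$, with these colors. An edge $ij$ of $F$ has weight $(a+b)M_{\phi(i)\phi(j)}$, so $F$ is light by (\ref{degree}).

Take $\pi$ such that $H$ violates at most $\nu$ edges of $\pi F$. The map $\phi\circ\pi^{-1}$ satisfies the condition for $H\mapsto K$ on all other pairs. Select one end of each violated edge, and send the selected vertices to distinct vertices among $v_1,\dots,v_\nu$ instead. Every pair containing a selected vertex now inherits gray. Hence $H\mapsto K$.
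\end{proof}

Since $\ed_H$ is concave and nonnegative, Lemma~\ref{lEMB} gives
$$ \ed_H(p)\ge\ed_H(\hat p)\min\left\{\frac p{\hat p},\frac{1-p}{1-\hat p}\right\}\ge\frac{\Lambda-1}h\,\mu(p). $$
As $2b>1$, this proves the first inequality of (\ref{chain}). The second is (\ref{trivial}).

For the third, put $\Lambda'=2\ell-2\log\ell+40b$. Let $c\in\{a,b\}$ and $j=\lfloor\Lambda'/c\rfloor+1$, so that $j\ge\ell/b$ and $c(j-1)\ge\Lambda'-b$. The expected number of cocliques (if $c=a$) or cliques (if $c=b$) of size $j$ is at most
$$ \left(\frac{eh}j\,e^{-c(j-1)/2}\right)^j\le\bigl(ebq^{39/2}\bigr)^j\le q^{17j}\le h^{-17}, $$
where we used $e\le q^{-3/2}$ and $b\le1/q$. So with probability at least $1-2h^{-17}$ we have $\chi\ge ah/\Lambda'$ and $\ochi\ge bh/\Lambda'$. Since $bh\ge ah\ge\Lambda'(\Lambda'+1)$, it follows that
$$ \chi-1\ge\frac{ah}{\Lambda'+1},\qquad\ochi-1\ge\frac{bh}{\Lambda'+1}. $$
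Finally, $\Lambda'+1\le L+42b$, and the total probability of failure is at most $e^{-h}+2h^{-17}\le h^{-10}$. \qed

\subsection{Proof of Theorem~\ref{tLB}}

Write $r=r(H)$. The definition of $\chib$ shows that $r$ exists and that $r\le k$.

\begin{lemma}\label{lGREEDY}
For $0<p\le1/2$, we have $\displaystyle\ed_H(p)\ge\left(\frac rp+\frac{k-r}{1-p}\right)^{-1}$.
\end{lemma}

\begin{proof}
Let $K$ be a $p$-core with $H\not\mapsto K$, and let $w$ be its number of white vertices. All edges at these vertices are gray, so $w\le\chi-1$. Split $V(H)$ into $w$ cocliques and cliques $Q_1,\dots,Q_{k+1-w}$ as in the definition of $r$. Send the cocliques to distinct white vertices. Then try to send $Q_1,Q_2,\dots$ in turn to distinct black vertices $v_1,v_2,\dots$, so that $v_iv_j$ is gray whenever $H$ has an edge between $Q_i$ and $Q_j$. Since $K$ has no black edges, success would give $H\mapsto K$.

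So the process fails at some $Q_i$. Let $d\le r-w$ be the number of earlier cliques to which $Q_i$ sends edges. Each vertex of $K$ is white, or lies in $N[v_j]$ for one of these $d$ cliques $Q_j$, or is one of the at most $k-w-d$ other black vertices already used. Adding the weights and using (\ref{local}), we obtain
$$ \frac1{g_K(p)}\le\frac{w+d}p+\frac{k-w-d}{1-p}\le\frac rp+\frac{k-r}{1-p}. $$
The last step holds because $w+d\le r$ and $p\le1-p$.
\end{proof}

Taking $p=1/2$ gives $d^*(H)\ge1/(2k)$, which is the assertion when $\rho=k/2$. Otherwise we may assume, by complementation, that $\rho=r<k/2$. Take $p=\sqrt r/(\sqrt r+\sqrt{k-r})$, or let $p\to0$ if $r=0$. This gives $d^*(H)\ge(\sqrt r+\sqrt{k-r})^{-2}$, as required.

Now let $m=|E(H)|$ and $D=\lfloor\sqrt{2m}\rfloor$. A graph with at most $m$ edges has no subgraph of minimum degree greater than $D$. So its vertices can be ordered in such a way that each has at most $D$ earlier neighbors. Applied to $H$, this gives $\chi-1\le D$. It also applies to the graph whose vertices are the cliques of any partition, two being adjacent when $H$ has an edge between them. Hence $r\le\chi-1+D\le2\sqrt{2m}$. The last assertion of the theorem follows, since $d^*(H)\le1/k$. \qed

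\subsection{Proof of Theorem~\ref{tALL}}

Let $q=m/\binom h2$ and $\ell=\log h$. By complementation assume $q\le1/2$. The most likely number of edges of $G(h,q)$ is $m$, so this number occurs with probability at least $h^{-2}$. It therefore suffices to prove the conclusions for $H=G(h,q)$ with probability at least $1-h^{-10}$.

Suppose that $q\ge\ell^{-6}$. Then $\beta\le6\log\ell$, so the outer terms of (\ref{chain}) differ by a factor $1+O(\varepsilon)$. The last inequality of (\ref{chain}) also implies $\chi,\ochi\ge\sqrt h$. This gives the formula for $\ed_H(p)$ on all of $[0,1]$, and maximizing over $p$ gives the formula for $d^*(H)$.

Suppose that $q<\ell^{-6}$. With $j=\lceil\ell\rceil+1$, the probability of a clique of size $j$ is at most $(hq^{(j-1)/2})^j\le h^{-10}$. Conditioning as above, all but a fraction $h^{-8}$ of the graphs with exactly $m$ edges have no such clique. We verify the conclusions directly for these graphs. They satisfy $\ochi\ge h/(2\ell)$, and by Theorem~\ref{tLB},
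$$ \chi-1\le r(H)\le2\sqrt{2m}\le2h\ell^{-3}\le4\ochi\,\ell^{-2}. $$
Hence $k=\chib(H)-1\le\chi+\ochi-2\le(1+4\ell^{-2})\ochi$. For $1/\ell\le p\le1/2$, Lemma~\ref{lGREEDY} now gives
$$ \ed_H(p)\ge(1-O(1/\ell))\frac{1-p}{\ochi}. $$
By concavity this extends to $1/2\le p\le1$, and (\ref{trivial}) supplies the matching upper bound. For $p\ge1/\ell$ we have $(1-p)/\ochi\le p/\chi$, so the formula for $\ed_H(p)$ follows. Finally,
$$ \frac{1-O(1/\ell)}{\ochi}\le\ed_H(1/\ell)\le d^*(H)\le\frac1{\chi+\ochi-2}, $$
which gives the formula for $d^*(H)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

If $q(1-q)=h^{-o(1)}$, then $\beta=o(\log h)$ and (\ref{chain}) implies (\ref{conj}). For fixed $q$, the value of $d^*$ follows from (\ref{chain}) and $\max_p\mu(p)=1/(a+b)$.

For the converse, by complementation and passing to a subsequence, assume that $q\le h^{-\gamma}$ for a fixed $\gamma\in(0,1)$. If $H$ has no edges, then $r(H)=0$, so $\ed_H(0)>0$ by Lemma~\ref{lGREEDY} and (\ref{conj}) fails. If $H$ has an edge, then (\ref{conj}) and (\ref{trivial}), applied at a sufficiently small $p>0$, require
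\begin{equation}\label{need}
 1\le\chi-1\le(1+o(1))\frac{ah}{2\log h}.
\end{equation}
As $a\sim q$, this forces $hq\to\infty$. Let $j=\lceil2\log(hq)/a\rceil+1$. The expected number of cocliques of size $j$ is at most $(e/(jq))^j=o(1)$. So a.a.s.
$$ \chi-1\ge(1-o(1))\frac{ah}{2\log(hq)}\ge(1-o(1))\frac{ah}{2(1-\gamma)\log h}, $$
contradicting (\ref{need}). \qed

\section{Better bounds for special graphs}
\label{exact}

Let $sK_t$ denote the disjoint union of $s$ copies of $K_t$. These graphs and their complements show that the upper bound of Theorem~\ref{tAKM} is attained for every pair $(k,c)$, and that Theorem~\ref{tLB} is sharp.

\begin{proposition}\label{pCLIQUES}
If $s\ge t\ge1$ and $s\ge2$, then $d^*(sK_t)=(\sqrt{s-1}+\sqrt{t-1})^{-2}$.
\end{proposition}

\begin{proof}
Here $\chi=t$ and $\ochi=s$. Any $s-1$ cliques miss a whole component, which cannot be covered by $t-1$ cocliques. Hence $k=s+t-2$, and Theorem~\ref{tAKM} with $c=s-1$ gives the upper bound. For $w\le t-1$ we have $k+1-w\ge s$, so we may use the components as cliques and leave the other parts empty. Thus $r(sK_t)=t-1\le k/2$, and Theorem~\ref{tLB} gives the lower bound.
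\end{proof}

The next example uses a CRG of the kind employed for $K_{2,t}$ by Martin and McKay \cite{MM}.

\begin{proposition}\label{pKTT}
If $t\ge2$, then $d^*(K_{t,t})\le1/(2t-2)$.
\end{proposition}

\begin{proof}
Let $K$ have $2t-2$ black vertices, a white perfect matching, and all other edges gray. The uniform vector gives $g_K(p)\le1/(2t-2)$ for every $p$. Under a map witnessing $K_{t,t}\mapsto K$, the vertices sent to the ends of a white edge would induce a disjoint union of at most two cliques. No three vertices of $K_{t,t}$ do so. Hence at most $2t-2$ vertices can be placed, and $K_{t,t}\not\mapsto K$.
\end{proof}

Each of $tK_2$ and $K_{t,t}$ can be split into $w$ cocliques and $c$ cliques exactly when $w\ge2$ or $c\ge t$. Yet, by these propositions and Theorem~\ref{tAKM}, $d^*(tK_2)\sim1/t$ while $d^*(K_{t,t})\sim1/(2t)$. So the exceptional graphs in Theorem~\ref{tALL} cannot be dispensed with. More generally, no estimate that depends only on the set of feasible pairs $(w,c)$ can improve the factor $2$ for all graphs.

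\bigskip
\noindent{\bf Conclusions}

\medskip
For almost every forbidden graph of any density, the worst-case editing distance is asymptotically achieved by the better of two simple procedures. One splits the vertices into $\chi-1$ parts and empties each part, and the other splits them into $\ochi-1$ parts and fills each part. When $q$ is polynomially small, we have determined $d^*(G(h,q))$ asymptotically, but not $\ed_H(p)$ for all $p<1/\log h$. It remains open whether $\ed_H(p)\sim\min\{p/\chi,(1-p)/\ochi\}$ holds uniformly in $p$ whenever $hq(1-q)\to\infty$.

\section{Appendix: Overlap of two copies of a pattern}

Let $\tau(S)$ be the number of spanning trees of a graph $S$. We need a simple bound of the type studied by Kostochka \cite{K}.

\begin{lemma}\label{lTREE}
If $S$ is a connected graph with degrees $d_v$, then $\displaystyle\tau(S)\ge\prod_{v\in V(S)}\frac{d_v+1}{2e}$.
\end{lemma}

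\begin{proof}
Order the vertices at random. The number $d_v^-$ of neighbors preceding $v$ is uniform on $\{0,\dots,d_v\}$, so
$$ \E\log(1+d_v^-)=\frac{\log((d_v+1)!)}{d_v+1}\ge\log\frac{d_v+1}e . $$
Fix an order with $\prod_v(1+d_v^-)\ge\prod_v((d_v+1)/e)$. Let each vertex choose at most one edge to an earlier vertex. The result is a forest, since the last vertex of a cycle would have chosen two edges. This produces $\prod_v(1+d_v^-)$ distinct forests. Each lies in a spanning tree, and a spanning tree contains fewer than $2^{|V(S)|}$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lMOM}]
Put $j_0=\ell/(2b)$ and
$$ \zeta=\frac{e^{\Lambda/2}}{j_0}=\frac{2bq^{20}h}{\ell^2},\qquad
 \theta_j=\begin{cases}h^{(j-1)/4},&2\le j\le j_0,\\(2e\zeta)^j,&j>j_0.\end{cases} $$
Since $q^{20}\ge h^{-1/5}$, we have $\zeta\ge h^{1/4}$. We claim that every connected subgraph $S$ of $F$ with $j\ge2$ vertices satisfies
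\begin{equation}\label{comp}
 e^{\wt(S)}\le\theta_j\,\tau(S).
\end{equation}
If $j\le j_0$, this holds because $\wt(S)\le b\binom j2\le(j-1)\ell/4$. Suppose that $j>j_0$. Let $d_v$ and $W_v$ be the number and the total weight of the edges of $S$ at $v$. If $d_v\ge j_0$, then $e^{W_v/2}/(d_v+1)\le\zeta$ because $F$ is light. If $d_v<j_0$, the same bound holds because $e^{W_v/2}\le e^{bj_0/2}=h^{1/4}$. As $\wt(S)=\sum_vW_v/2$, Lemma~\ref{lTREE} gives (\ref{comp}).

Apply (\ref{comp}) to each component of $J_\pi$ with at least two vertices, and expand the product as a sum over choices of spanning trees. Writing $|T|$ for the number of vertices of $T$, we get
\begin{equation}\label{expand}
 \exp\bigl(\wt(J_\pi)+R(J_\pi)\bigr)\le
 \sum_{\cT}\prod_{T\in\cT}e^{|T|-1}\,\theta_{|T|}\,\mathbf 1[T\subseteq J_\pi].
\end{equation}
Here $\cT$ runs over all families, possibly empty, of vertex-disjoint trees in $F$ with at least two vertices each.

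Fix such a family, and let $y$ be the number of vertices it covers. At most $\prod_{T\in\cT}h\Delta^{|T|-1}$ injections of these vertices into $[h]$ send all tree edges to edges of $F$. The total number of injections is $h(h-1)\cdots(h-y+1)\ge(h!)^{y/h}\ge(h/e)^y$. Therefore
$$ \Pr(T\subseteq J_\pi\text{ for all }T\in\cT)\le\prod_{T\in\cT}h\Delta^{|T|-1}(e/h)^{|T|}. $$
Put $z_j=e^{j-1}\theta_j\,h\Delta^{j-1}(e/h)^j$. Take expectations in (\ref{expand}) and then drop the disjointness condition. The expectation is at most
$$ \prod_T(1+z_{|T|})\le\exp\Bigl(\sum_Tz_{|T|}\Bigr), $$
where $T$ runs over all trees in $F$ with at least two vertices.

There are at most $4^{j-1}$ rooted plane trees on $j$ vertices, so $F$ contains at most $h(4\Delta)^{j-1}$ trees on $j$ vertices. Since $4e^2<30$,
$$ \sum_Tz_{|T|}\le eh\sum_{j\ge2}\left(\frac{30\Delta^2}h\right)^{j-1}\theta_j . $$
The terms with $j\le j_0$ contribute at most
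$$ eh\sum_{i\ge1}\bigl(30\Delta^2h^{-3/4}\bigr)^i=O(\Delta^2h^{1/4})=o(h^{1/3}). $$
For the other terms, we use $480e\le2^{11}\le q^{-11}$ and $b\le1/q$ to get
$$ \frac{30\Delta^2}h\cdot2e\zeta=480e\,bq^{18}\le q^6 . $$
So these terms contribute at most $h^2\sum_{j>j_0}q^{6j}\le2h^2q^{6j_0}=2/h$. Thus $\sum_Tz_{|T|}\le h^{1/3}$ for large $h$.
\end{proof}

\end{document}
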